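# Complete Graph-Based Search for Laser Cooling Schemes with Several Excited States and Cascade Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automated searches of molecular line lists have been confined to laser cooling schemes with one excited state, or with two similar excited states that share their lower levels. We lift this restriction. Within the rate model, we derive exact closed forms for the cooling time and loss of schemes with any number $K$ of excited states, unequal lifetimes, cascade decays, and unstable lower levels. For fixed $K$, we obtain a search that provably returns the optimum among schemes with one laser per lower level. A second search covers arbitrary couplings between lower and excited levels, to any accuracy, in polynomial time. For unrestricted $K$, even approximating the optimum is NP-hard. Applied to published data, the closed form gives schemes for C$_2$ and YO that are faster than the automatically detected schemes on the same bands and use fewer lasers. It also shows that two schemes reported for CN and OH$^+$ fail the viability threshold.

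## I. Introduction

Laser cooling a molecule requires thousands of scattered photons, and every significant decay channel must be repumped. The design problem is to pick about ten transitions from a list that may hold billions. Dawid, Bigagli, Savin, and Will [1] automated this choice by treating the list as a graph. Their search keeps the $G$ strongest accessible decays of each excited state. An extension handles two excited states of similar lifetime that are both coupled to the same lower levels. They identify the lack of a closed-form cooling time as the main obstacle to searching more general schemes.

The omitted schemes matter, because experiments routinely repump through additional excited states to raise the scattering rate [2]. Several tools evaluate such a scheme once it is given. The analytic scattering rates of Refs. [2,3] assume a common excited-state lifetime and stable lower levels. Absorbing Markov chains give photon budgets [4,5], few-level models give the delay caused by indirect repumping [6,7], and numerical solvers treat the full dynamics [8]. None of these selects the transitions with a guarantee of optimality.

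In this work, we provide both the closed form and the guarantee. We reduce the rate equations exactly to a $K\times K$ matrix in which each lower level contributes a separate term (Theorem 1). This structure leads to an exact search (Theorem 2) and to an approximation scheme for general couplings (Theorem 3). A hardness result (Theorem 4) shows why $K$ must be bounded.

Our tools have precedents in other fields. Elimination of states [9] and perturbation identities [10] are standard for Markov chains. Enumerating rankings by the cells of a hyperplane arrangement is used in partition and assortment problems [11,12]. The closest optimization results we know concern minimal subsystems of Markov models [13] and an approximation scheme for low-rank Markov choice models [14]. They do not treat lasers, which move population in both directions.

Section II develops the method, Sec. III applies it to four molecules, and Sec. IV concludes. Theorems 3 and 4 are proved in Apps. A and B.

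## II. Method

### A. Rate model and figures of merit

A line list gives levels $i$ with degeneracies $g_i$, Einstein coefficients $A_{ij}$, and decay rates $\Gamma_i=1/\tau_i=\sum_jA_{ij}$. The user divides the levels into *shelves* and *transient levels*, for example by a lifetime threshold. Transient levels must have $\Gamma_i>0$. A line is *admissible* if it joins a shelf $l$ to a higher transient level $u$ at an available wavelength. A *scheme* is a set of at most $G$ driven admissible lines.

A driven line has an absorption rate $W_{lu}$, limited by the available power, and a stimulated emission rate $W_{ul}=(g_l/g_u)W_{lu}$. Both vanish for an undriven line. Reference [1] takes equal degeneracies, an intensity $I=1$ W cm$^{-2}$, and
$$
W_{lu}=\frac{\mathrm{BR}_{ul}}{\theta_{ul}},\qquad \theta_{ul}=\frac{2\pi hc}{3I\lambda_{ul}^3}=\frac{0.0416\ \mathrm{s}}{(\lambda_{ul}/\mathrm{nm})^3},\tag{1}
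$$
where $\mathrm{BR}_{ul}=A_{ul}\tau_u$ is the branching ratio.

Every scheme contains a prescribed first excitation $s\to u_0$ from a populated shelf $s$. We start the clock when the molecule reaches $u_0$. Cycling ends in one of two ways:

- The molecule *leaks* when it reaches an undriven shelf or decays spontaneously out of a shelf.
- It is *removed* from any level at a rate $\kappa>0$, where $1/\kappa$ represents the available interaction time.

A molecule in an undriven transient level keeps decaying and may rejoin the cycle.

As in Ref. [1], each emitted photon is credited with momentum $h/\lambda$. A transient level $i$ therefore accumulates momentum at the rate $r_i=\sum_jA_{ij}h/\lambda_{ij}$. Cascade photons are included because, for collinear beams, the net absorbed momentum is the radiated energy plus the change in internal energy, divided by $c$.

Let $P$ and $T$ be the mean momentum and mean time accumulated before cycling ends. For an initial momentum $p_{\rm init}$, define
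$$
t_{\rm cool}=p_{\rm init}\frac{T}{P},\qquad \Lambda=p_{\rm init}\frac{\Pr(\text{leak})}{P}.\tag{2}
$$
The *loss exponent* $\Lambda$ generalizes $n_{\rm cool}(1-p)$, where $n_{\rm cool}$ is the required photon number and $p$ is the closure. To first order in $1-p$, the 10% survival criterion of Ref. [1] reads $\Lambda<\ln10$. We call such a scheme *viable*.

Since $\Pr(\text{leak})+\kappa T=1$, we have
$$
Z\equiv p_{\rm init}/P=\Lambda+\kappa\,t_{\rm cool}.\tag{3}
$$
We call a scheme *optimal* if it maximizes $P$, or equivalently minimizes $Z$. The rate $\kappa$ sets the balance between closure and speed.

### B. Closed form for the cooling time

Let $\mathcal U$ be a set of $K$ transient levels that contains the upper level of every driven line. Let $\mathcal C$ be the remaining transient levels. Write $\gamma_i=\Gamma_i+\kappa$ and $\mathcal N=[\mathrm{diag}(\gamma_{\mathcal C})-A_{\mathcal{CC}}]^{-1}$. For $u\in\mathcal U$, and for $j$ a shelf or a member of $\mathcal U$, set
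$$
a_{uj}=A_{uj}+A_{u\mathcal C}\mathcal N A_{\mathcal Cj},\qquad d_u=A_{u\mathcal C}\mathcal N\mathbf 1,\qquad f_u=r_u+A_{u\mathcal C}\mathcal N r_{\mathcal C}.\tag{4}
$$
These are the decay rate, cascade time, and momentum rate per unit time spent in $u$, summed over all cascades. They do not depend on the lasers. Decays lower the energy, so $\mathcal N^{-1}$ is triangular and Eq. (4) takes $O(K)$ sweeps through the line list.

For a driven shelf $l$, define
$$
D_l=\gamma_l+\sum_vW_{lv},\qquad \sigma_{ul}=\frac{a_{ul}+W_{ul}}{D_l}.
$$
The transfer rates, dwell factors, and leak rates of the upper levels are
$$
\begin{aligned}
k_{uv}&=a_{uv}+\sum_{l\ \rm driven}\sigma_{ul}W_{lv}\qquad(u\ne v),\\
m_u&=1+d_u+\sum_{l\ \rm driven}\sigma_{ul},\\
\varepsilon_u&=\sum_{l\ \rm undriven}a_{ul}+\sum_{l\ \rm driven}\Gamma_l\,\sigma_{ul}.
\end{aligned}\tag{5}
$$

**Theorem 1.** *Let $H$ be the $K\times K$ matrix with off-diagonal entries $-k_{uv}$ and row sums $\varepsilon_u+\kappa m_u$. Let $x$ be row $u_0$ of $H^{-1}$. Then $P=\sum_ux_uf_u$, and*
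$$
t_{\rm cool}=p_{\rm init}\frac{\sum_ux_um_u}{\sum_ux_uf_u},\qquad
\Lambda=p_{\rm init}\frac{\sum_ux_u\varepsilon_u}{\sum_ux_uf_u}.\tag{6}
$$

*Proof.* Let $T_i$ be the mean total time spent in level $i$, and write $x_u=T_u$ on $\mathcal U$. Integrating the rate equations over all time shows that the total outflow of each level equals its inflow plus its initial population.

On $\mathcal C$, this balance gives $T_{\mathcal C}=xA_{\mathcal{UC}}\mathcal N$. Hence the spontaneous flux into $j$ is $\sum_ux_ua_{uj}$, the time spent in cascades is $\sum_ux_ud_u$, and $P=\sum_ux_uf_u$.

On a driven shelf, it gives $T_l=\sum_ux_u\sigma_{ul}$. Therefore $T=\sum_ux_um_u$ and $\Pr(\text{leak})=\sum_ux_u\varepsilon_u$.

On $v\in\mathcal U$, it gives
$$
\Big(\gamma_v+\sum_lW_{vl}\Big)x_v=\delta_{vu_0}+\sum_ux_u\Big(a_{uv}+\sum_{l\ \rm driven}\sigma_{ul}W_{lv}\Big).
$$
This has the form $xH=e_{u_0}^{\mathsf T}$, where $e_u$ denotes a unit column vector, with off-diagonal entries $-k_{uv}$. Row $u$ sums to
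$$
\gamma_u+\sum_lW_{ul}-\sum_{v\in\mathcal U}a_{uv}-\sum_{l\ \rm driven}\sigma_{ul}(D_l-\gamma_l).
$$
Every cascade ends on a shelf, in $\mathcal U$, or by removal, so $\Gamma_u=\sum_ja_{uj}+\kappa d_u$. Together with $\sigma_{ul}D_l=a_{ul}+W_{ul}$, this reduces the row sum to $\varepsilon_u+\kappa m_u>0$. Thus $H$ is strictly diagonally dominant and invertible. ∎

Once Eq. (4) is known, evaluating a scheme costs $O(GK^2+K^3)$ operations, whatever the size of the line list. For $K=2$ and $u_0=1$, the weights are
$$
x_1:x_2=(k_{21}+\varepsilon_2+\kappa m_2):k_{12}.\tag{7}
$$

Equation (6) also shows that $t_{\rm cool}$ and $\Lambda$ are weighted means, with weights $x_uf_u/P$, of the single-level values
$$
t_u=n_u\tau_um_u,\qquad \Lambda_u=n_u\tau_u\varepsilon_u,\qquad\text{where } n_u=p_{\rm init}\Gamma_u/f_u.\tag{8}
$$

A useful special case has no cascades, equal degeneracies, and one laser of rate $W_l$ on each driven shelf. If $G_u$ shelves are attached to $u$, then $D_l\ge W_l$ gives
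$$
\tau_um_u\le(1+G_u)\tau_u+\sum_{l\ \rm driven}\frac{\mathrm{BR}_{ul}}{W_l}.\tag{9}
$$
Equality holds as $\gamma_l\to0$. For $K=1$, the right side is $(G+1)\tau+\sum_l\theta_l$, which is the inverse scattering rate used in Ref. [1].

### C. Effect of a single laser

We first show that intensities need not be searched.

**Lemma.** *$P$ is monotonic in the rate of each laser when the others are fixed. Hence some optimal scheme has every adjustable laser either off or at full power.*

*Proof.* Write $P=e_{u_0}^{\mathsf T}M^{-1}r$, where $-M$ is the rate matrix on all levels and $r=0$ on shelves. One laser adds the rank-one term $W_{lu}[e_l-(g_l/g_u)e_u](e_l-e_u)^{\mathsf T}$ to $M$. Every minor of $M$ is therefore affine in $W_{lu}$, and $P$ is a ratio of two affine functions. Because $\kappa>0$, the matrix $M$ is invertible for all $W_{lu}\ge0$. The ratio has no pole there, so it is monotonic. We can move the lasers one at a time to their better endpoints. ∎

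Now attach one laser from a previously undriven shelf $l$ to $v\in\mathcal U$. Substitution in Eq. (5) shows that only column $v$ of $H$ changes:
$$
H\to H-w_{lv}e_v^{\mathsf T},\qquad
(w_{lv})_u=\eta_{lv}\Big(a_{ul}-\delta_{uv}\frac{g_l}{g_v}\gamma_l\Big),\qquad
\eta_{lv}=\frac{W_{lv}}{W_{lv}+\gamma_l}.\tag{10}
$$

Consider any two schemes with $H'=H-w\,e_v^{\mathsf T}$. The identity $H'^{-1}-H^{-1}=H^{-1}(H-H')H'^{-1}$ gives
$$
P'-P=(x\cdot w)\,(H'^{-1}f)_v .\tag{11}
$$
The last factor is the mean momentum accumulated from $v$ in the new scheme, so it is positive. The exact change in $P$ therefore has the sign of $x\cdot w$, however large the change is.

For $K=1$, no cascades, and $\kappa\to0$, a repumper helps if and only if
$$
\tau_l>\frac{g_l}{g_u}\,\frac{\tau_u}{\mathrm{BR}_{ul}},\tag{12}
$$
regardless of its intensity. This is the familiar condition for the absence of a steady-state population inversion. If the inequality is reversed, the laser drives net emission into the decaying shelf.

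Equation (11) of Ref. [1] instead requires $\tau_l>t_{\rm cool}\mathrm{BR}_{ul}$, taking $t_{\rm cool}\mathrm{BR}_{ul}$ as the time spent on the shelf. At saturation and with equal degeneracies, however, $\sigma_{ul}\to1$. That time is then $t_{\rm cool}/(G+1)$ even for a very weak line. Section III C shows the consequences.

### D. Graph search algorithm to identify optimal schemes

Fix $\mathcal U$ and a *core*, which is a prescribed set of lasers containing the first excitation. The core may consist of that line alone, or it may couple some shelves to several upper levels. A *simple extension* adds at most one laser to each shelf outside the core, with upper level in $\mathcal U$. Let $L$ be the number of shelves with an admissible line to $\mathcal U$. The search has four steps.

1. Compute Eq. (4) and the vectors $w_{lv}$ at full power. Number the admissible lines in any order.
2. For a probability vector $\xi$ on $\mathcal U$, form $K$ lists. List $v$ contains the shelves outside the core that have an admissible line to $v$. It is sorted by decreasing $\xi\cdot w_{lv}$, with ties going to the lower line number. The lists depend only on the signs of $\xi\cdot(w_{lv}-w_{l'v})$, so choose one $\xi$ for each sign pattern that occurs.
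3. For each such $\xi$, take an initial segment of every list, possibly empty, in all ways. Keep the union of the segments if driving it respects the budget $G$.
4. Attach each shelf of that union to one upper level, in all admissible ways. Evaluate each scheme by Theorem 1 and return the best.

**Theorem 2.** *The search returns an optimal scheme among all simple extensions with at most $G$ lines, over all allowed intensities of the added lasers. For fixed $K$, it evaluates $O\big(L^{2K-2}(G+1)^KK^G\big)$ schemes.*

*Proof.* By the Lemma, we may take all added lasers at full power. Among the optimal simple extensions, choose one with the smallest sum of line numbers. Let $x$ be its vector from Theorem 1. Step 2 produces the lists belonging to $\xi=x/\sum_ux_u$.

Suppose that $l$ is attached to $v$ and that an undriven shelf $l'$ precedes $l$ in list $v$. Replace the laser $(l,v)$ by $(l',v)$. By Eqs. (10) and (11), the change in $P$ has the sign of $x\cdot(w_{l'v}-w_{lv})$, which is nonnegative. A positive value contradicts optimality. A zero value gives an optimal scheme with a smaller sum of line numbers, which is also a contradiction.

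Hence every shelf in list $v$, up to the last one attached to $v$, is driven to some upper level. The driven shelves outside the core are exactly the union of these $K$ initial segments. Steps 3 and 4 therefore generate this scheme.

For the count, the sign patterns are faces of an arrangement of at most $K\binom L2$ hyperplanes in a simplex of dimension $K-1$. There are $O(L^{2K-2})$ faces, and they can be listed in polynomial time [15]. Each segment has length at most $G$, and each union admits at most $K^G$ assignments. ∎

The exponent of $L$ does not depend on the number of lasers. For $K=2$, there are at most $2L(L-1)+3$ sign patterns. With $L=100$ and 12 added lasers, the search examines fewer than $3.4\times10^6$ sets of shelves, out of $\binom{100}{12}\approx10^{15}$. For $K=1$, stable shelves, no cascades, and $\kappa\to0$, it reduces to the ranking by branching ratio in Ref. [1].

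Schemes with several lasers on many shelves, including the two-state schemes of Ref. [1], are covered by a second algorithm.

**Theorem 3.** *Fix $K$, the set $\mathcal U$, and an intensity for each admissible line. For any $\delta>0$, a list of schemes with the following property can be computed in time polynomial in the input size, $G$, and $1/\delta$. For every scheme with upper levels in $\mathcal U$ and at most $G$ lines, the list contains one with equally many lines whose $t_{\rm cool}$ and $\Lambda$ are both within a factor $e^{\delta}$ of those of that scheme.*

The list thus approximates the whole trade-off between speed, loss, and number of lasers. At full power, Eq. (3) and the Lemma show that its best $P$ is within a factor $e^\delta$ of the optimum over all intensities.

To cover a molecule with $N$ levels, either algorithm is repeated over the first excitations and over the at most $N^{K-1}$ choices of $\mathcal U$. A negative outcome is then a certificate. For example, if the minimum of $Z$ exceeds $\ln10+\kappa t_{\max}$, the searched class contains no viable scheme with $t_{\rm cool}\le t_{\max}$.

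### E. Limitations of the method

The cost grows quickly with $K$, and in the worst case this is unavoidable.

**Theorem 4.** *If $K$ is unrestricted, approximating the largest $P$ achievable with $G$ lines within any constant factor is NP-hard. For fixed $K\ge4$ and any $\alpha>0$, no such approximation runs in time $O(N^{K-1-\alpha})$ unless the strong exponential time hypothesis fails. Both statements also hold with one laser per shelf.*

Our guarantees refer to the model of Sec. II A. Like that of Ref. [1], it omits coherent dark states, off-resonant excitation, and the velocity dependence of the rates. It also omits microwave coupling between shelves and excitation out of transient levels. Population that decays out of a shelf is counted as lost, which can only underestimate $P$. Finally, $\Lambda$ is a ratio of means. It corresponds to a surviving fraction $e^{-\Lambda}$ only when survival decays exponentially with the accumulated momentum.

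## III. Results: faster schemes and revised viability

We have not implemented the searches. The examples below evaluate Theorem 1 by hand from published numbers, and we do not claim that they are optimal.

For comparison with Ref. [1], we use Eq. (1), equal degeneracies, and $\kappa\to0$, and we treat all levels outside $\mathcal U$ as shelves. Then $n_u$ agrees with the $n_{\rm cool}$ of that work to about 0.1%. Data come from its App. B unless stated otherwise. Numbers in parentheses are vibrational quantum numbers.

We use the photon numbers as quoted. Re-evaluating Eq. (9) of Ref. [1] with the molecular masses gives lower bounds of 3900 for the $B$ level of YO, 1560 for CN, and 2700 for OH$^+$. The first two exceed the quoted values. Such a correction rescales $t_{\rm cool}$ and $\Lambda$ by one common factor for each molecule and changes none of the conclusions below.

### A. C$_2$ and a faster scheme from the same lines

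Reference [1] reports a family of Phillips-band schemes on the $J=2$ levels. They cool in 436 ms with four lasers and 355 ms with five. The best takes 312 ms with six.

The first two use the upper levels $A(0)$ and $A(1)$. Their lifetimes are 13.134 and 10.619 μs, and their photon numbers are 6643 and 5570. We select five lines from these two schemes:
$$
X(0),X(1)\to A(0),\qquad X(2),X(3),X(4)\to A(1).
$$

We assume only that each of these lines has a branching ratio above $10^{-4}$. All wavelengths exceed 1209 nm, so $1/W_l<0.24$ μs. Equations (8) and (9) give
$$
\begin{aligned}
t_{A(0)}&\le6643\,(3\times13.134+0.24)\ \mu\mathrm s<265\ \mathrm{ms},\\
t_{A(1)}&\le5570\,(4\times10.619+0.24)\ \mu\mathrm s<239\ \mathrm{ms}.
\end{aligned}
$$
Since $t_{\rm cool}$ is a weighted mean of these values, $t_{\rm cool}<265$ ms.

Undriven shelves contribute about 0.04 and 0.06 to the two values of $\Lambda_u$. Shelf decay, dominated by the 0.65 s lifetime of $X(4)$, adds less than 0.1. Hence $\Lambda<0.2$. This five-laser scheme is viable and faster than the best member of the family, which needs six.

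### B. YO and separate cooling and repumping states

The fastest YO schemes of Ref. [1] take 615 μs with three lasers through $B(0)$, and 530 μs with eight lasers through $A(0)$ and $B(0)$. Each $X$ vibrational level comprises two shelves that are addressed by one laser. Consider the four-laser scheme
$$
X(0)\to A(0),\qquad X(1),X(2),A'(0)\to B(0).
$$
Repumping $A'\,{}^2\Delta$ through $B$ was proposed by Zhang *et al.* [16]. The scheme lies outside the classes searched in Ref. [1].

The lifetimes are $\tau_A=35.473$ ns and $\tau_B=30.73$ ns. We take $\mathrm{BR}[A\to X(0)]\ge0.99$ [17], divided between the two shelves in the standard rotational ratio 2:1. The other inputs follow from Ref. [1]:

- Its photon numbers, $n_B=2845$ and 3180 for the eight-laser scheme, give $1/n_A=2/3180-1/2845$. Thus $n_A\approx3604$.
- The mean wavenumber emitted by $B$ is then at least $0.99\times16294\times n_A/n_B>20420$ cm$^{-1}$. Its lines to $X(0)$ and $X(1)$ lie at 20741 and 19885 cm$^{-1}$, so $\mathrm{BR}[B\to X(0)]>0.6$.
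- The quoted ratios $n_{\rm cool}/n_{10\%}$ give $\mathrm{BR}[B\to X(3)]=5.9\times10^{-4}$ for the pair of lines, and $\mathrm{BR}[B\to A'(0)]=1.2\times10^{-4}$. The $X(1)$ and $X(2)$ lines rank above both $X(3)$ lines, so each exceeds $2.9\times10^{-4}$. By Eq. (1), every repumper has $1/W_l<1.14$ μs.

By Eq. (7), there are at most $0.01/0.6=1/60$ photons from $B$ per photon from $A$. Equation (9), with $G_A=2$ and $G_B=5$, gives $\tau_Am_A<118.3$ ns and $\tau_Bm_B<187$ ns. Even if the momentum of the $B$ photons is dropped,
$$
t_{\rm cool}<3604\,(118.3+187/60)\ \mathrm{ns}<440\ \mu\mathrm s.
$$
This is faster than the eight-laser scheme and uses half as many lasers.

The loss depends on one number that is not quoted in the text of Ref. [1]. The quoted ratios imply that a fraction $1.0\times10^{-3}$ of the decays from $A$ miss $X(0)$ to $X(3)$, and that $B$ leaks less than $8\times10^{-4}$ per photon. The branching from $A$ to $X(3)$ is only about $2\times10^{-6}$ [17]. If a share $\chi$ of the missing decays from $A$ reaches $A'(0)$, then $\Lambda<3.7(1-\chi)+0.06$. The $A$–$A'$ Franck-Condon factor of 0.91 [17] suggests $\Lambda\approx0.4$, compared with 1.9 for the eight-laser scheme.

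### C. CN, OH$^+$, and decay out of driven shelves

The fastest CN scheme of Ref. [1] uses one upper level with $\tau_u=62.77$ ns and $n_u=1516$. Seven of its lasers address $A\,{}^2\Pi$ shelves, with lifetimes of 10.74, 9.46, 8.51, 10.94, 10.74, 9.62, and 8.65 μs. Their decay reverses parity and so leads to undriven levels.

The weak lines of this scheme have quoted branching ratios between 0.0003 and 0.0029. For $\lambda\ge598$ nm, Eq. (1) then gives $\eta_{lu}>0.9$. Since $\sigma_{ul}\ge\eta_{lu}$,
$$
\Lambda\ge n_u\sum_l\eta_{lu}\frac{\tau_u}{\tau_l}>1516\times0.9\times0.045>60.\tag{13}
$$
The reported closure corresponds to $\Lambda=1.5$. In the rate model, a molecule scatters fewer than 25 photons on average before it leaks. Moreover, Eq. (12) requires $\mathrm{BR}>0.0057$ for any of these seven lasers to help. In the quoted range, each increases the loss at every intensity.

The three-laser OH$^+$ scheme has $\tau_u=2.80$ μs and $n_u=3260$. Its shelves $X(1)$ and $X(2)$ live for 3.61 and 1.95 ms. Both lines are stronger than the leading undriven line, whose branching ratio is about $6\times10^{-5}$, so $\eta_{lu}>0.99$. The first inequality in Eq. (13) gives $\Lambda>7$, whereas the reported closure corresponds to 0.19.

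With shelf decay counted as loss, neither scheme satisfies $\Lambda<\ln10$.

## IV. Conclusion

We have supplied the closed-form cooling time that Ref. [1] identified as missing and used it to construct searches with proven guarantees. In particular:

- Cooling time and loss follow exactly from a $K\times K$ matrix, for arbitrary lifetimes, cascades, and couplings between shelves and upper levels.
- With one laser per shelf, the shelves of an optimal scheme lie at the top of $K$ ranked lists. This yields an exact search.
- For general couplings and fixed $K$, the full trade-off between speed, loss, and laser count can be approximated in polynomial time. Without a bound on $K$, approximation is NP-hard.
- The wider class contains faster schemes for C$_2$ and YO, and the exact loss changes the assessment of two schemes for CN and OH$^+$.

The next step is to run these searches on complete line lists. CO$_2$ is a natural target, since Ref. [1] found short-lived decay products to be its main obstacle, and Eq. (4) follows such products through to the shelves.

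## Appendix A: Extending the search to arbitrary couplings

We prove Theorem 3 by combining the trimming method of Ibarra and Kim [18] with an entrywise perturbation bound of the kind given by O'Cinneide [19].

*Additivity.* Collect the $K^2+K$ numbers $k_{uv}$, $m_u$, and $\varepsilon_u$ in a vector $z$. A scheme assigns to each of the $L$ shelves a set $S_l\subseteq\mathcal U$ of admissible upper levels, with $u_0\in S_s$. By Eq. (5),
$$
z=z^0+\sum_{l=1}^Lz^{l,S_l}.
$$
Here $z^{l,\emptyset}=(0,0,a_{ul})$, and otherwise $z^{l,S}=(\sigma_{ul}W_{lv},\sigma_{ul},\Gamma_l\sigma_{ul})$. The vector $z^0$ holds $a_{uv}$, $1+d_u$, and the decay into shelves with no admissible line. Every summand is nonnegative and depends on the choice at one shelf at most.

*Stability.* View $\varepsilon_u+\kappa m_u$ as the rate from $u$ to an extra vertex $\partial$. The all-minors matrix-tree theorem [20] gives $x_u=F_u/\det H$. Here $F_u$ is a sum over spanning forests of $\mathcal U\cup\{\partial\}$ with two trees, directed toward $u$ and $\partial$, in which $u_0$ lies in the tree of $u$. Each forest contributes the product of its $K-1$ rates.

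The determinant cancels in Eq. (6). Each numerator there becomes a homogeneous polynomial in $z$ of degree $K$, and the denominator one of degree $K-1$. All coefficients are nonnegative. If two vectors $z$ agree entrywise within a factor $e^{\zeta}$, their values of $t_{\rm cool}$ and $\Lambda$ therefore agree within $e^{(2K-1)\zeta}$.

*Algorithm.* Set $\beta=\delta/[(2K-1)L]$. Divide each coordinate axis into $\{0\}$ and the intervals $[e^{i\beta},e^{(i+1)\beta})$, $i\in\mathbb Z$. Starting from $z^0$, process the shelves in order. At each shelf, extend every stored partial scheme by every allowed $S_l$, and discard those with more than $G$ lines. Then keep one partial scheme for each number of lines and each box of the grid.

*Accuracy.* After $j$ shelves, every partial scheme within the budget has a stored representative with equally many lines and a partial sum within a factor $e^{j\beta}$. This follows by induction. Adding the same nonnegative vector to two partial sums preserves the factor, and passing to the representative of a box costs at most $e^\beta$. At $j=L$, stability gives the factor $e^\delta$.

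*Cost.* Let $\rho$ be the ratio of the largest to the smallest positive entry among all summands. Its logarithm is polynomial in the input size. At most
$$
(G+1)\Big[3+\frac{(2K-1)L\,\ln[(L+1)\rho]}{\delta}\Big]^{K^2+K}
$$
partial schemes are stored at each of the $L$ steps, and each has at most $2^K$ extensions. ∎

## Appendix B: Hardness with many excited states

We prove Theorem 4 by reduction from set cover, which is NP-complete [21]. An instance asks whether $b$ of the sets $B_1,\dots,B_q$ cover $\{1,\dots,n\}$.

*Construction.* Take stable shelves $s$ at energy 0, and $l_1,\dots,l_n,y_1,\dots,y_q$ at energy 1. Take transient levels $u_0$ at energy 2 and $v_1,\dots,v_q$ at energy 3. The level $u_0$ decays to $s$ and to every $l_i$. The level $v_j$ decays to $s$, to $y_j$, and to each $l_i$ with $i\in B_j$.

Set all these Einstein coefficients, all degeneracies, all full-power rates, and $c$ equal to 1. Only lines with photon energy 2 are admissible. The first excitation is $s\to u_0$, and $G=n+b+1$. By the Lemma, it suffices to consider lasers at full power.

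*If a cover exists.* Attach each $l_i$ to one level $v_j$ whose set is in the cover and contains $i$. Drive $y_j$ for every $v_j$ that is used. This scheme respects the budget, has one laser per driven shelf, and has $K\le b+1$.

On its upper levels, $\varepsilon_u=0$ and $f_u\ge1$. Also $\sigma_{ul}\le2$, with at most $n+2$ nonzero terms, so $m_u\le2n+5$. From $\kappa\sum_ux_um_u=1$ we obtain
$$
P\ge\frac1{\kappa(2n+5)}.
$$

*If no cover exists.* Consider any scheme within the budget. If every $l_i$ is driven, more than $b$ levels $v_j$ are attached to these shelves, while at most $b$ lines remain for the $y_j$. So either some $l_i$ is undriven, or some $l_i$ is attached to a $v_j$ whose $y_j$ is undriven.

From any level in the cycle, an undriven shelf can therefore be reached in at most six jumps, along part of the path
$$
\text{shelf}\to v\to s\to u_0\to l_i\to v_j\to y_j.
$$
Each of these jumps has rate at least 1, and each level has total jump rate at most $2N$. Cycling thus ends within any six jumps with probability at least $(2N)^{-6}$. Each jump contributes momentum at most 3, so $P\le18(2N)^6$ for every $\kappa$.

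*Conclusion.* A choice of $\kappa$ with $O(\log N)$ bits separates the two cases by any prescribed constant factor. This proves NP-hardness.

For the second statement, let the $B_j$ be the closed neighborhoods of an $n$-vertex graph, so that $N=3n+2$. A cover is then a dominating set. Pătraşcu and Williams [22] showed that an $O(n^{b-\alpha})$ algorithm for dominating sets of any fixed size $b\ge3$ would refute the strong exponential time hypothesis. Taking $b=K-1$ completes the proof. ∎
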